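# A Short Proof of the Rate Region for Distributed Approximate Computing with Constant Locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider two correlated sources that are compressed separately, and a decoder that must approximate any requested sample of a function of them from a bounded number of compressed bits. Yuan, Guo, Huang and Jin found an achievable rate region for this problem and showed that it is optimal when the source has full support. We give a short, self-contained proof of both statements. For achievability, the source blocks are placed on the edges of a greedily built graph. The blocks missed by a random codebook form a forest with high probability, so each can be stored at one of its endpoints. For the converse, we derive the required reverse hypercontractive inequality from Bernoulli's inequality and finish by compactness. No expander codes, typical sequences or rounding of auxiliary random variables are needed.

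## I. Introduction

Data gathered at different sites is often compressed at each site and queried later, one entry at a time. A query should be answered without reading the whole archive, and it is natural to ask how much rate this costs.

Separate compression of correlated sources was settled by Slepian and Wolf [2]. Computing a function from compressed data was studied in [3] and, under a maximal distortion constraint, in [4]. The number of compressed bits read per query, called the locality, was studied in [5]. For one memoryless source, constant locality costs no rate [6], [7]. Those schemes combine a block code with the expander-based structure of [8] for the exceptional part, and expanders play a similar role in recent work on private random access [9]. For two sources there is a cost. Vatedka, Chandar and Tchamkerten [10] used reverse hypercontractivity to show that, with constant locality, confusable sources cannot be compressed below their marginal entropies.

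Yuan, Guo, Huang and Jin [1] treated the approximate computation of an arbitrary function. Their main result, Theorems 1 and 2 of [1], is a single-letter region that is achievable for all sources and optimal for sources with full support. Their achievability proof combines typicality covering, the expander code, a Chernoff bound and a decoder with four cases. Their converse quotes reverse hypercontractivity from [11], rounds the law of the probed bits, and controls the rounding by Fano's inequality.

In this paper we reprove both theorems using only textbook facts about probability, entropy and convexity. For achievability, the decoder only needs from each encoder a letter that the test channel could have produced. A random list supplies such letters for most blocks. Each remaining block is written into one of two memory cells, and no two blocks compete for a cell because these blocks form a forest.

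For the converse, we keep the idea of [10] and [1] that reverse hypercontractivity is the key, but we prove the needed inequality in a few lines. It shows that the channels from source symbols to probed bits nearly satisfy the constraint defining the region. Any limit of these channels satisfies it exactly, so nothing has to be rounded.

Several ingredients are borrowed. Graphs of large girth with memory cells at the vertices were used for set membership by Alon and Feige [12] and by Garg and Radhakrishnan [13]. Giving each edge of a sparse graph its own endpoint is the principle of cuckoo hashing [14], and acyclic graphs were used for hashing in [15]. The greedy construction of graphs of large girth goes back to Erdős and Sachs [16]. Our covering estimate follows the vertex-packing formula for graph entropy [17]. The inequality in Lemma 4 is known [11], [18], and its induction step is standard tensorization [19]. Our contribution is the forest-based code for this problem, the short proof of the one-letter inequality, and the direct passage from that inequality to the converse. No result of the cited papers is assumed.

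Section II states the problem and two preliminary lemmas. Section III proves achievability and Section IV the converse. Section V treats more than two encoders, and Section VI concludes.

## II. Problem Formulation and Preliminaries

### A. Codes with Constant Locality

Alphabets are finite, logarithms are to base 2, and inequalities between vectors are coordinatewise. Let $(X_{1,i},X_{2,i})$, $i=1,\dots,n$, be independent copies of $(X_1,X_2)\sim p(x_1,x_2)$, where both marginals are positive. We are given a function $f:\mathcal X_1\times\mathcal X_2\to\mathcal Z$, a distortion $d:\mathcal Z\times\hat{\mathcal Z}\to[0,\infty)$ with $\mathcal Z\subseteq\hat{\mathcal Z}$ and $d(z,z)=0$, and a tolerance $\epsilon\ge0$. Write $Z=f(X_1,X_2)$ and $Z_i=f(X_{1,i},X_{2,i})$.

In a code with rates $R=(R_1,R_2)$ and locality $t$, encoder $k$ maps $X_k^n$ to a binary string $M_k$ of fixed length at most $nR_k$. For each $i$, the decoder reads at most $t$ bits of each string, at positions fixed in advance, and applies a function $\mathrm{Dec}_i$ to them to obtain $\hat Z_i$. The pair $R$ is *achievable* if, for some constant $t$, there is a sequence of such codes with
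$$
\delta_n=\max_{1\le i\le n}\mathbb P[d(Z_i,\hat Z_i)>\epsilon]\to0 .
$$
The closure of the set of achievable pairs is denoted by $\mathscr R_{loc}(\epsilon)$.

### B. The Single-Letter Region

A *test* is a triple $\theta=(W_1,W_2,g)$ consisting of channels $W_k(u_k|x_k)$ and a function $g:\mathcal U_1\times\mathcal U_2\to\hat{\mathcal Z}$. It defines the joint law $p(x_1,x_2)W_1(u_1|x_1)W_2(u_2|x_2)$ and the pair
$$
J(\theta)=\big(I(X_1;U_1),\,I(X_2;U_2)\big).
$$
A quadruple $(x_1,x_2,u_1,u_2)$ is *bad* if $d(f(x_1,x_2),g(u_1,u_2))>\epsilon$. The test is *admissible* if every bad quadruple has probability zero, that is, if $\mathbb P[d(Z,g(U_1,U_2))\le\epsilon]=1$. For example, $U_k=X_k$ and $g=f$ give an admissible test.

The region $\tilde{\mathscr R}_{loc}(\epsilon)$ of [1] is the closure of the set of pairs
$$
R>\sum_{q\in\mathcal Q}p(q)J(\theta_q)=\big(I(X_1;U_1|Q),\,I(X_2;U_2|Q)\big),\tag{1}
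$$
where $Q\sim p(q)$ is independent of the source, the tests $\theta_q=(W_{1,q},W_{2,q},g_q)$ are admissible, $|\mathcal Q|\le2$, and $|\mathcal U_k|\le|\mathcal X_k|+2$.

**Remark 1.** As usual in time sharing, the reconstruction function may depend on $q$. The notation of [1] suppresses this dependence, but the proofs there use it. Appendix B shows that it is necessary under the stated cardinality bounds.

The following routine lemma is proved in Appendix A.

**Lemma 1.** *Allowing arbitrary finite $\mathcal Q,\mathcal U_1,\mathcal U_2$ in (1) does not change $\tilde{\mathscr R}_{loc}(\epsilon)$. In particular, the region is convex, is closed under increasing either rate, and contains $J(\theta)$ for every admissible test $\theta$.*

### C. A Graph in Which Rare Edges Form a Forest

**Lemma 2.** *For integers $D\ge2$ and $N\ge D^2$, there is a graph with $N$ edges and at most $5N/D$ vertices that has the following property. If its edges are marked independently, each with probability at most $D^{-3}$, then the marked edges contain a cycle with probability at most $5D^3/N$.*

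*Proof.* Choose the integer $\ell\ge1$ with $D^{\ell+1}\le N<D^{\ell+2}$. Start with $\lceil4N/D\rceil\le5N/D$ isolated vertices. Add $N$ edges one at a time, each joining two vertices of degree less than $D$ whose current distance exceeds $\ell$. This is always possible: fewer than $2N/D$ vertices have degree $D$, and at most $1+D+\dots+D^\ell<2N/D$ vertices lie within distance $\ell$ of any given vertex.

By considering its last added edge, we see that every cycle contains a path with $\ell$ edges. The graph has at most $(5N/D)D^\ell$ such paths, and each is entirely marked with probability at most $D^{-3\ell}$. So a marked cycle has probability at most
$$
\frac{5N}{D}\,D^{-2\ell}\le\frac{5N}{D}\Big(\frac{D^2}{N}\Big)^2=\frac{5D^3}{N}.\qquad\blacksquare
$$

## III. The Achievable Rate Region and the Forest Coding Scheme

**Theorem 1** ([1, Theorem 1])**.** *For every source, $\tilde{\mathscr R}_{loc}(\epsilon)\subseteq\mathscr R_{loc}(\epsilon)$.*

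We reduce the theorem to a statement about one encoder. Given a channel $W$, call $u$ *compatible* with $x$ if $W(u|x)>0$. Two words are compatible if they are compatible in every coordinate.

**Lemma 3.** *Let $(X,U)\sim p(x)W(u|x)$ with $p$ positive, and let $R>I(X;U)$. There is a constant $t$ with the following property. For all large $n$, the i.i.d. sequence $X^n$ can be encoded into at most $nR$ bits, and each letter of a word $\hat U^n$ can be decoded from at most $t$ fixed bits, so that $\hat U^n$ is compatible with $X^n$ with probability $1-O(1/n)$.*

*Proof of Theorem 1.* Let $R$ satisfy (1), with all $p(q)>0$. Cut the indices $1,\dots,n$ into segments of lengths $np(q)+O(1)$. On segment $q$, encoder $k$ applies Lemma 3 to $W_{k,q}$ at a rate slightly above $I(X_k;U_k|Q=q)$. By (1), its total length is at most $nR_k$ for large $n$.

For $i$ in segment $q$, output $\hat Z_i=g_q(\hat U_{1,i},\hat U_{2,i})$. Almost surely $p(X_{1,i},X_{2,i})>0$. So whenever both decoded letters are compatible with their source symbols, admissibility gives $d(Z_i,\hat Z_i)\le\epsilon$. Thus $\delta_n=O(1/n)$, and taking closures proves the theorem. $\blacksquare$

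It remains to prove Lemma 3.

### A. The Forest Coding Scheme

Put $c=\lceil\log|\mathcal U|\rceil$. Fix $r>I(X;U)$ and an integer $D\ge2$ with $r+5c/D<R$.

*1) Codebook generation.* Let $a(x)=\sum_{u:W(u|x)>0}p(u)$, which is positive. Jensen's inequality gives
$$
\sum_{u:W(u|x)>0}W(u|x)\log\frac{p(u)}{W(u|x)}\le\log a(x).
$$
Averaging over $x$ yields $\mathbb E[-\log a(X)]\le I(X;U)<r$.

Draw a list of $L=\lceil2^{br}\rceil$ words of length $b$, with all letters i.i.d. according to $p(u)$. Each word is compatible with a given $x^b$ with probability $\prod_j a(x_j)$. So the probability that no word is compatible with $X^b$ is at most
$$
\mathbb E\exp\Big(-2^{br}\prod_{j=1}^b a(X_j)\Big).
$$
This tends to zero as $b\to\infty$, because $2^{br}\prod_j a(X_j)\to\infty$ in probability by the law of large numbers. We can therefore fix $b$ with $r+3/b+5c/D<R$, together with a list that misses $X^b$ with probability at most $D^{-3}$.

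Split $X^n$ into $N=\lfloor n/b\rfloor$ blocks of length $b$ and fewer than $b$ leftover symbols. Identify the blocks with the edges of the graph in Lemma 2. The message has one *header* for each edge and one *cell* of $bc$ bits for each vertex. A header takes one of $L+2$ values, which name either a word of the list or one of the two ends of the edge.

*2) Encoding.* If the list contains a word compatible with a block, name that word in the block's header. Otherwise mark the edge.

If the marked edges form a forest, root each tree and assign to each marked edge its end farther from the root. Distinct edges receive distinct vertices. Write any word compatible with the marked block into the assigned cell, and name that end in the header. Fill unused cells with zeros, and append a compatible letter for each leftover symbol.

If the marked edges contain a cycle, send the all-zero message.

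*3) Decoding.* To find $\hat U_i$, read the header of the block containing $i$ and the cells at both ends of its edge. Output the appropriate letter of the list word or cell named by the header. Leftover letters are read directly.

### B. Analysis

*1) Code length.* A header needs $\lceil\log(L+2)\rceil\le br+3$ bits. For large $n$ the total length is at most
$$
N(br+3)+\frac{5N}{D}\,bc+bc\le n\Big(r+\frac3b+\frac{5c}{D}\Big)+bc\le nR .
$$

*2) Number of probed bits.* The decoder reads at most $br+3+2bc$ bits. This number does not depend on $n$, and the positions do not depend on the source.

*3) Error probability.* The blocks are independent, so the edges are marked independently, each with probability at most $D^{-3}$. The word $\hat U^n$ is compatible with $X^n$ unless the marked edges contain a cycle. By Lemma 2, this has probability at most $5D^3/N=O(1/n)$. This proves Lemma 3. $\blacksquare$

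**Remark 2.** The bound $O(1/n)$ holds even for the probability that some index is decoded outside the tolerance. The scheme of [1] has exponentially small error, but the theorem asks only that the error vanish.

## IV. The Converse

### A. The Converse Theorem

**Theorem 2** ([1, Theorem 2])**.** *If $p(x_1,x_2)>0$ for all $x_1,x_2$, then $\mathscr R_{loc}(\epsilon)=\tilde{\mathscr R}_{loc}(\epsilon)$.*

Full support is used only through the following reverse hypercontractive inequality.

**Lemma 4.** *Let $p_*=\min p(x_1,x_2)>0$, and let $s\ge1+2/p_*$ be an integer. For all $n$ and all sets $E_k\subseteq\mathcal X_k^n$,*
$$
\mathbb P[X_1^n\in E_1,\ X_2^n\in E_2]\ge\big(\mathbb P[X_1^n\in E_1]\,\mathbb P[X_2^n\in E_2]\big)^s.\tag{2}
$$

*Proof.* We first show that nonnegative functions $\phi_k=\phi_k(X_k)$ satisfy
$$
\mathbb E[(\phi_1\phi_2)^s]\ge(\mathbb E\phi_1\,\mathbb E\phi_2)^s.\tag{3}
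$$
This is trivial if either mean is zero, so scale both means to 1. Put $V=\phi_1\phi_2-1$ and $h=(\max\phi_1)(\max\phi_2)-1$. Both maxima are at least 1, so $h\ge0$ and $\phi_k\le1+h$. Hence
$$
0\le\mathbb E[(1+h-\phi_1)(1+h-\phi_2)]=h^2+\mathbb EV .
$$
Bernoulli's inequality gives $(1+V)^s\ge1+sV$. On the event $V=h$, which has probability at least $p_*$, the binomial theorem improves this by $\binom s2h^2$. Therefore
$$
\mathbb E[(1+V)^s]\ge1-sh^2+p_*\binom s2h^2\ge1,
$$
which is (3).

Now induct on $n$, the case $n=0$ being trivial. Let $\phi_k(x)=\mathbb P[X_k^n\in E_k\mid X_{k,n}=x]$. Condition on the last source pair and apply the induction hypothesis to the corresponding sections of $E_1$ and $E_2$. This bounds the left side of (2) below by $\mathbb E[(\phi_1\phi_2)^s]$, and (3) completes the step. $\blacksquare$

### B. Proof of Theorem 2

Let $R$ be achievable with locality $t$. By Theorem 1 and closedness, it suffices to show that $R\in\tilde{\mathscr R}_{loc}(\epsilon)$.

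Let $\Theta$ be the set of all tests with $\mathcal U_1=\mathcal U_2=\{0,1\}^t$. It is compact, since the channels range over products of simplices and $g$ ranges over a finite set. On $\Theta$ define
$$
e(\theta)=\max_{(x_1,x_2,u_1,u_2)\ \text{bad}}\ p(x_1)W_1(u_1|x_1)\cdot p(x_2)W_2(u_2|x_2),
$$
where an empty maximum is 0. Both $e$ and $J$ are continuous, and $e(\theta)=0$ implies that $\theta$ is admissible.

Consider the code of length $n$. Let $A_{k,i}$ be the string of bits read from $M_k$ for index $i$, padded with zeros to length $t$. Let $W_{k,i}$ be the conditional law of $A_{k,i}$ given $X_{k,i}$. Then $\theta_i=(W_{1,i},W_{2,i},\mathrm{Dec}_i)$ belongs to $\Theta$.

*Step 1: each $\theta_i$ is nearly admissible.* Fix a bad quadruple of $\theta_i$. The event $\{X_{k,i}=x_k,\ A_{k,i}=u_k\}$ is determined by $X_k^n$ and has probability $p(x_k)W_{k,i}(u_k|x_k)$. If these events occur for both $k=1,2$, the decoder errs at index $i$. Lemma 4 gives
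$$
e(\theta_i)^s\le\delta_n.\tag{4}
$$

*Step 2: the rates dominate the average of $J(\theta_i)$.* The symbols of $X_k^n$ are independent, and $A_{k,i}$ is a function of $M_k$. Hence
$$
nR_k\ge I(X_k^n;M_k)\ge\sum_{i=1}^nI(X_{k,i};M_k)\ge\sum_{i=1}^nI(X_{k,i};A_{k,i}),
$$
that is, $R\ge\frac1n\sum_iJ(\theta_i)$.

*Step 3: pass to the limit.* Let $\Delta$ denote Euclidean distance to $\tilde{\mathscr R}_{loc}(\epsilon)$. It is continuous, and by Lemma 1 it is convex and nonincreasing in each coordinate. So Step 2 gives
$$
\Delta(R)\le\frac1n\sum_{i=1}^n\Delta(J(\theta_i)).\tag{5}
$$
For each $n$, choose a test $\theta^{(n)}$ among the $\theta_i$ with $\Delta(R)\le\Delta(J(\theta^{(n)}))$. A subsequence converges to some $\theta\in\Theta$. By (4) we have $e(\theta)=0$, so $\theta$ is admissible. Lemma 1 now gives $\Delta(R)\le\Delta(J(\theta))=0$, and so $R\in\tilde{\mathscr R}_{loc}(\epsilon)$. $\blacksquare$

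**Remark 3.** The averaged variants noted in [1] follow in the same way. Suppose that, averaged over $i$, the error probability is $\bar\delta_n\to0$ and at most $t$ bits of each message are read. Fix an integer $K\ge1$. By Markov's inequality, all but a fraction $2/K+\sqrt{\bar\delta_n}$ of the indices have locality at most $Kt$ and error probability at most $\sqrt{\bar\delta_n}$. By Step 1 and compactness, their terms in (5) tend to zero uniformly. The other terms are bounded, since $0\le J(\theta_i)\le(H(X_1),H(X_2))$. Hence $\Delta(R)=O(1/K)$ for every $K$, and again $\Delta(R)=0$.

## V. Extension to More than Two Encoders

For $m$ sources, define $\mathscr R^m_{loc}(\epsilon)$ and $\tilde{\mathscr R}^m_{loc}(\epsilon)$ as in Section II. A test now has $m$ channels, and the cardinality bounds are $|\mathcal Q|\le m$ and $|\mathcal U_k|\le|\mathcal X_k|+m$. The following result is stated in [1, Section V].

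**Theorem 3.** *We have $\tilde{\mathscr R}^m_{loc}(\epsilon)\subseteq\mathscr R^m_{loc}(\epsilon)$, with equality if the source has full support.*

*Proof.* The last step in the proof of Lemma 1 now uses $m$ equations in place of two. Achievability is unchanged, because Lemma 3 concerns one encoder.

For the converse, choose $s$ as in Lemma 4 from the smallest joint probability. The same $s$ works for every marginal. Apply Lemma 4 to $X_1$ and $(X_2,\dots,X_m)$, then to $X_2$ and $(X_3,\dots,X_m)$, and so on. This gives
$$
\mathbb P[X_k^n\in E_k\text{ for all }k]\ge\Big(\prod_{k=1}^m\mathbb P[X_k^n\in E_k]\Big)^{s^{m-1}}.
$$
Steps 1–3 then apply with $m$ factors in $e$ and with exponent $s^{m-1}$ in (4). $\blacksquare$

## VI. Conclusion

We gave an elementary proof of the rate region of [1]. Achievability rests on the fact that each edge of a forest can be given its own vertex. The converse rests on a one-letter inequality and on the compactness of the set of tests with bounded locality. For sources without full support, inequality (2) fails in general, and the argument gives only the inner bound.

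## Appendix A: Proof of Lemma 1

A linear function on a nonempty bounded polyhedron $\{w\ge0:Bw=y\}$ attains its extrema at vertices, and a vertex has at most as many nonzero coordinates as $B$ has rows. We use this twice.

First take an admissible test. Keep the backward channel $p(x_k|u_k)$ fixed, and vary the law $w$ of $U_k$ within its support, subject to the $|\mathcal X_k|$ equations
$$
\sum_{u_k}w(u_k)\,p(x_k|u_k)=p(x_k).
$$
These equations force $\sum w=1$, and $H(X_k|U_k)$ is linear in $w$. Maximizing it leaves at most $|\mathcal X_k|$ letters and does not increase $I(X_k;U_k)$. No new pair $(x_k,u_k)$ acquires positive probability, so the test remains admissible.

Next take a finite mixture $\sum_qp(q)J(\theta_q)$ of such reduced tests. Minimize its first coordinate over the weights, subject to the two equations that fix the total weight and the second coordinate. This leaves at most two values of $q$ and increases neither coordinate.

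Thus the cardinality bounds can be dropped. The remaining assertions are immediate for the region defined without them. $\blacksquare$

## Appendix B: The Dependence of the Reconstruction on Time Sharing

This appendix justifies Remark 1 and is not used in the proofs. One can make $g$ independent of $q$ by appending $Q$ to $U_1$, at the price of doubling $|\mathcal U_1|$. The following example shows that this cannot always be done within the bounds $|\mathcal Q|\le2$ and $|\mathcal U_k|\le|\mathcal X_k|+2$.

Let $X_1,X_2$ be independent and uniform on $\{1,\dots,6\}$, and let $f$ be the identity. Call $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$ *pairs*. Let $\hat{\mathcal Z}$ consist of the single points and of the sets $\{x_1\}\times P$ and $P\times\{x_2\}$, where $P$ is a pair. Take $d(z,\hat z)=\mathbf 1\{z\notin\hat z\}$ and $\epsilon=0$. The *support* of a used letter $u_k$ is the set of source symbols compatible with it.

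In an admissible test, every support lies inside a pair, and at least one side has only singleton supports. That side has mutual information $\log6$. The other side has at least $\log3$, which is attainable, and it has at least $\log3+\frac13$ unless all three pairs occur as supports.

It follows that $(\rho,\rho)$, with $\rho=\log3+\frac12$, is achievable. It also follows that a mixture of two tests can approach this point only in the following way. One test has six letters with singleton supports on side 1 and three letters with pair supports on side 2, and the other test has the reverse.

If $|\mathcal U_k|\le8$, then on each side some letter belongs to both the set of six and the set of three. For these two letters, a common value $g(u_1,u_2)$ would contain both a set $\{x_1\}\times P$ and a set $P'\times\{x_2\}$. No element of $\hat{\mathcal Z}$ does.
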